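# A SHORT PROOF OF THE BACKWARD EQUATION FOR EXPONENTIAL UTILITY INDIFFERENCE VALUES

Claude

*Autonomous unpublished manuscript*

Mania and Schweizer showed that, in a continuous filtration, the exponential utility indifference value of a bounded claim is the only bounded solution of a quadratic backward stochastic differential equation, and that the martingale components of this solution are in *BMO*. We give a short proof under the original assumptions. The solution is written down from the minimizers of two static entropy problems, whose structure we derive from the Kunita–Watanabe decomposition and Doob's inequality. Uniqueness and the *BMO* estimate each take one application of Itô's formula. We use no duality theorem, no dynamic programming, no existence theory for backward equations and nothing about *BMO* beyond its definition.

*AMS 2020 subject classifications.* 91G10, 60H10, 60G44.

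*Key words and phrases.* Indifference value, exponential utility, quadratic BSDE, relative entropy, continuous filtration.

**0. Introduction.** When a payoff $B$ cannot be replicated by trading in the assets $S$, absence of arbitrage does not single out a price for it. Following Hodges and Neuberger [8], one may ask instead which amount, received at time $t$, exactly compensates an optimally investing agent for delivering $B$ at time $T$. For the utility function $U(x)=-e^{-\alpha x}$, this defines a process $C(B;\alpha)$. The main theorem of Mania and Schweizer [14], their Theorem 13, says that in a continuous filtration, $C(B;\alpha)$ is the unique bounded solution of the backward stochastic differential equation (BSDE)

$$Y=Y_0+\int\psi\,dS+L-\frac{\alpha}{2}\langle L\rangle,\qquad Y_T=B.$$

Here $L$ is a local martingale orthogonal to $S$ under the minimal entropy martingale measure $Q^E$. The theorem also asserts that $\int\psi\,dS$ and $L$ are in $BMO(Q^E)$. Our aim is to prove all this from textbook stochastic calculus.

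Earlier work reaches such results in two ways. The first is to solve the BSDE by general theory and then verify that the solution is the value process. Rouge and El Karoui [17] and Hu, Imkeller and Müller [9] do this in Brownian models with the help of Kobylanski [13], and Becherer [1] treats a model with jumps. For continuous filtrations, the existence theory is due to Morlais [15], by monotone approximation, and to Tevzadze [19], by contraction in *BMO* for small pieces of the terminal value.

The second way starts from the structure and duality theorems for $Q^E$ in [4, 6, 7, 11]. In [14], these supply an optimal strategy. The martingale optimality principle and the Doob–Meyer decomposition then give the equation, and uniqueness comes from a comparison theorem built on the *BMO* theory of Kazamaki [12]. Closest to our approach is the paper of Frei and Schweizer [5]. For general semimartingales, they turn the known structure of the entropy minimizer into a representation of the claim and read off the indifference value and a BSDE from it.

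We adopt this idea of reading the solution off the optimal densities. The difficulty then lies in the structure theorem for $Q^E$, which we prove instead of quoting. The point is that, in a continuous filtration, a single unconditional first-order inequality is enough. Testing it with martingales orthogonal to $S$ shows that $\log(dQ^E/dP)$ is a constant plus a stochastic integral. Combining it with Doob's inequality shows that the integrand is an admissible strategy. For uniqueness, we use the convexity device of Briand and Hu [2], which needs no change of measure. The structure theorem and the main theorem are known; our contribution is the short and complete route to them.

Section 1 describes the market, proves the structure theorem and computes the maximal expected utility. Section 2 contains the two Itô computations, and Section 3 assembles the main theorem.

**1. The market and the minimal entropy martingale measure.** This section fixes the setting and solves the two optimization problems behind the indifference value.

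Let $T\in(0,\infty]$, and let $(\Omega,\mathcal F,\mathbb F,P)$ satisfy the usual conditions, with $\mathbb F=(\mathcal F_t)_{0\le t\le T}$. All processes are indexed by the compact interval $[0,T]$, and $\mathcal F_0$ need not be trivial. Discounted prices are given by an $\mathbb R^d$-valued semimartingale $S$. For $\vartheta$ in the space $L(S)$ of predictable $S$-integrable processes, put $G(\vartheta):=\int\vartheta\,dS$ and $G_{t,T}(\vartheta):=G_T(\vartheta)-G_t(\vartheta)$. With $H(Q|P):=E_Q[\log(dQ/dP)]$, define

$$\mathbb P_{e,f}:=\{Q\approx P\mid S-S_0\text{ is a local }Q\text{-martingale and }H(Q|P)<\infty\},$$

$$\Theta:=\{\vartheta\in L(S)\mid G(\vartheta)\text{ is a }Q\text{-martingale for every }Q\in\mathbb P_{e,f}\}.$$

Note that $\Theta$ is a linear space. We take $\mathcal F=\mathcal F_T$; by Jensen's inequality, this affects neither $\Theta$ nor the minimization of $H(\cdot|P)$. As in Theorem 13 of [14], we assume throughout that

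$$\mathbb P_{e,f}\ne\varnothing\quad\text{and}\quad\mathbb F\text{ is continuous},$$

the latter meaning that all local $P$-martingales are continuous. By Bayes' rule, the same is then true under every equivalent measure. In particular, $S$ is continuous, and $G(\vartheta)$ is a continuous local $Q$-martingale for all $\vartheta\in L(S)$ and $Q\in\mathbb P_{e,f}$.

We use two standard facts for $Q\in\mathbb P_{e,f}$; see Chapter III of [10].

(KW) (*Kunita–Watanabe*) Every local $Q$-martingale $N$ can be written as $N=N_0+G(\vartheta)+L$, where $\vartheta\in L(S)$ and $L$ is a local $Q$-martingale null at $0$ with $\langle L,S\rangle=0$.

(G) (*Girsanov*) If $R\approx Q$ has density process $D$ with respect to $Q$, then $S-S_0$ is a local $R$-martingale if and only if $\langle D,S\rangle=0$.

PROPOSITION 1. *There is a unique $Q^E\in\mathbb P_{e,f}$ which minimizes $H(\cdot|P)$ over $\mathbb P_{e,f}$. Its density has the form*

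$$\frac{dQ^E}{dP}=\exp\big(c+G_T(\vartheta^E)\big)\tag{1.1}$$

*with a constant $c$ and some $\vartheta^E\in\Theta$.*

PROOF. (1) *A minimizer exists.* Let $\sigma_n:=\inf\{t\mid |S_t-S_0|\ge n\}\wedge T$, and let $\mathcal Z$ be the set of all probability densities $Z\geq 0$ with

$$E[Z I_A(S_{t\wedge\sigma_n}-S_{s\wedge\sigma_n})]=0\qquad\text{for all }n,\ s<t,\ A\in\mathcal F_s.$$

These constraints are linear with bounded coefficients, so $\mathcal Z$ is convex and closed in $L^1(P)$. Put $\phi(z):=z\log z$ and $h(Z):=E[\phi(Z)]$. The densities of the measures in $\mathbb P_{e,f}$ are exactly the strictly positive $Z\in\mathcal Z$ with $h(Z)<\infty$. Hence $c:=\inf_{\mathcal Z}h$ is finite.

Since $\phi''\ge1/(x+y)$ between $x$ and $y$, we have

$$\frac{\phi(x)+\phi(y)}2-\phi\Big(\frac{x+y}2\Big)\ge\frac{(x-y)^2}{8(x+y)},$$

with $0/0:=0$. For $Z,Z'\in\mathcal Z$, the Cauchy–Schwarz inequality therefore gives

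$$\|Z-Z'\|_{L^1(P)}^2\le2E\Big[\frac{(Z-Z')^2}{Z+Z'}\Big]\le8\big(h(Z)+h(Z')-2c\big).$$

So a minimizing sequence converges in $L^1(P)$ to some $Z\in\mathcal Z$. Fatou's lemma yields $h(Z)=c$, and the same inequality shows that the minimizer is unique.

(2) *The first-order inequality.* Let $R\in\mathbb P_{e,f}$ have density $Z'$. For $0<\varepsilon\le1$, the quotients

$$\frac{\phi(Z+\varepsilon(Z'-Z))-\phi(Z)}{\varepsilon}$$

have nonnegative expectation and are at most $\phi(Z')-\phi(Z)\in L^1(P)$. As $\varepsilon\searrow0$, they decrease to $(Z'-Z)(1+\log Z)$, which is $-\infty$ on $\{Z=0\}$. By monotone convergence, this limit is integrable with nonnegative expectation. Thus $Z>0$, and $dQ^E:=Z\,dP$ defines the unique minimizer in $\mathbb P_{e,f}$. Moreover, $\xi:=\log Z-c$ satisfies $E_{Q^E}[\xi]=0$ and

$$\xi\in L^1(R),\qquad E_R[\xi]\ge0\qquad\text{for every }R\in\mathbb P_{e,f}.\tag{1.2}$$

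(3) *$\xi$ is a stochastic integral.* Let $M$ be a bounded $Q^E$-martingale with $\langle M,S\rangle=0$. For small $|\varepsilon|$, the probability measure proportional to $(1+\varepsilon M_T)\,dQ^E$ is in $\mathbb P_{e,f}$, by (G) and because its density with respect to $Q^E$ is bounded. Using (1.2) for both signs of $\varepsilon$, we get

$$E_{Q^E}[M_T\,\xi]=0.\tag{1.3}$$

Now set $N_t:=E_{Q^E}[\xi|\mathcal F_t]$. The choice $M\equiv\operatorname{sign}N_0$ in (1.3) gives $N_0=0$, so $N=G(\vartheta^E)+L$ as in (KW). Let $\tau_n:=\inf\{t\mid|G_t(\vartheta^E)|+|L_t|\ge n\}\wedge T$. Stopped at $\tau_n$, the processes $G(\vartheta^E)$ and $L$ are bounded orthogonal martingales. Taking $M=L^{\tau_n}$ in (1.3) thus yields

$$0=E_{Q^E}[L_{\tau_n}\xi]=E_{Q^E}[L_{\tau_n}N_{\tau_n}]=E_{Q^E}[L_{\tau_n}^2].$$

Hence $L=0$ and $N=G(\vartheta^E)$, which proves (1.1).

(4) *$\vartheta^E$ is in $\Theta$.* Put $X:=\sup_t(-N_t)\ge0$. By Jensen's inequality, $e^{-N_t/2}\le E_{Q^E}[e^{-\xi/2}|\mathcal F_t]$, and so Doob's $L^2$-inequality gives

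$$E_{Q^E}[e^X]\le4E_{Q^E}[e^{-\xi}]=4e^c.$$

Fix $R\in\mathbb P_{e,f}$ and let $D:=dR/dQ^E$. Then $\log D=\log(dR/dP)-\xi-c$ is in $L^1(R)$ by (1.2). Applying $x\le e^x$ to $x=X-\log D$, we obtain

$$E_R[X]\le E_R[e^X/D]+E_R[\log D]=E_{Q^E}[e^X]+E_R[\log D]<\infty.$$

The local $R$-martingale $N=G(\vartheta^E)$ is thus bounded below by $-X\in L^1(R)$, and hence an $R$-supermartingale. But $E_R[N_T]\ge0=N_0$ by (1.2), so $N$ is an $R$-martingale. □

REMARKS. (1) Proposition 1 is known for every locally bounded $S$ in an arbitrary filtration; see Frittelli [6], Grandits and Rheinländer [7] and Kabanov and Stricker [11]. Steps (1) and (2) above are the arguments of Csiszár [3] and of [6].

(2) In a general filtration, one places $\xi$ in the $L^1(Q^E)$-closure of the elementary gains and then invokes Yor's theorem on $L^1$-limits of stochastic integrals. Step (3) replaces this by the perturbation argument familiar from the theory of extremal martingale measures. Continuity is what makes (KW) available for a merely integrable $\xi$ and makes $L^{\tau_n}$ bounded.

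(3) The proofs known to us of the martingale or supermartingale property of $G(\vartheta^E)$ under all $R\in\mathbb P_{e,f}$ use the optimality of $Q^E$ at intermediate times; see [11], Schachermayer [18] and Owen and Žitković [16]. Step (4) needs only (1.2), together with the standard entropy inequality, which is also used in [4].

Now fix $\alpha\in(0,\infty)$ and $B\in L^\infty(\mathcal F_T)$. For an $\mathcal F_t$-measurable initial capital $x_t$, put

$$V_t^B(x_t):=\operatorname*{ess\,sup}_{\vartheta\in\Theta}E\big[-e^{-\alpha(x_t+G_{t,T}(\vartheta)-B)}\,\big|\,\mathcal F_t\big].$$

The *indifference value* $C_t(B;\alpha)$ is defined by

$$V_t^0(x_t)=V_t^B\big(x_t+C_t(B;\alpha)\big).\tag{1.4}$$

Both sides can be computed by the usual change of measure from [4]. Let $dP_B:=e^{\alpha B}\,dP/E[e^{\alpha B}]$. Since $\log(dP_B/dP)$ is bounded, replacing $P$ by $P_B$ changes neither $\mathbb P_{e,f}$ nor $\Theta$. Proposition 1 under $P_B$ therefore gives $Q^B\in\mathbb P_{e,f}$, $\vartheta^B\in\Theta$ and a constant $c^B$ such that the density process $Z^B$ of $Q^B$ with respect to $P$ satisfies

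$$Z_T^B=\exp\big(\alpha B+c^B+G_T(\vartheta^B)\big).\tag{1.5}$$

For $B=0$, we have $Q^0=Q^E$.

PROPOSITION 2. *For every $t\in[0,T]$,*

$$V_t^B(x_t)=-Z_t^B\exp\big(-\alpha x_t-c^B-G_t(\vartheta^B)\big),\tag{1.6}$$

*and the supremum is attained by $-\vartheta^B/\alpha$.*

PROOF. For $\vartheta\in\Theta$, (1.5) and Bayes' rule give

$$E\big[e^{\alpha(B-G_{t,T}(\vartheta))}\big|\mathcal F_t\big]=Z_t^B\,e^{-c^B-G_t(\vartheta^B)}\,E_{Q^B}\big[e^{-G_{t,T}(\alpha\vartheta+\vartheta^B)}\big|\mathcal F_t\big].$$

As $G(\alpha\vartheta+\vartheta^B)$ is a $Q^B$-martingale, the last factor is at least $1$ by Jensen's inequality. It equals $1$ for $\vartheta=-\vartheta^B/\alpha\in\Theta$. □

**2. Uniqueness and an estimate for the BSDE.** In this section all martingale properties refer to $Q^E$. We consider the equation

$$Y_t=Y_0-\frac\alpha2\langle L\rangle_t+G_t(\psi)+L_t,\qquad0\le t\le T.\tag{2.1}$$

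A *solution* is a triple $(Y,\psi,L)$ satisfying (2.1), where $Y$ is adapted, $\psi\in L(S)$ and $L$ is a local martingale null at $0$ with $\langle L,S\rangle=0$. We call it *bounded* if $Y$ is bounded. No integrability is imposed on $\psi$ or $L$.

The first result is an instance of the method of Briand and Hu [2].

PROPOSITION 3. *Let $(Y,\psi,L)$ and $(Y',\psi',L')$ be bounded solutions of (2.1). If $Y_T\le Y_T'$, then $Y\le Y'$. If $Y_T=Y_T'$, then $Y=Y'$, $G(\psi)=G(\psi')$ and $L=L'$.*

PROOF. For $k>0$, put $W:=(1+k)Y-kY'$, and define $\eta$ from $\psi,\psi'$ and $\Lambda$ from $L,L'$ by the same linear combination. Bilinearity of the bracket gives

$$\langle\Lambda\rangle=(1+k)\langle L\rangle-k\langle L'\rangle+k(1+k)\langle L-L'\rangle.$$

By Itô's formula and $\langle\Lambda,S\rangle=0$, the finite variation part of $e^{\alpha W}$ is therefore

$$\frac{\alpha^2}2\int e^{\alpha W}\,d\big(\langle G(\eta)\rangle+k(1+k)\langle L-L'\rangle\big),$$

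which is increasing. Being bounded, $e^{\alpha W}$ is a true submartingale. Since $W_T\le Y_T$, it follows that

$$Y_t+k(Y_t-Y_t')=W_t\le\|Y_T\|_\infty.$$

Letting $k\to\infty$ yields $Y\le Y'$.

If $Y_T=Y_T'$, then $Y=Y'$ by symmetry. Comparing martingale parts gives $L-L'=G(\psi'-\psi)$. This local martingale is orthogonal to itself and hence vanishes. □

Recall that a continuous local martingale $M$ null at $0$ is in $BMO(Q^E)$ if $E_{Q^E}[\langle M\rangle_T-\langle M\rangle_\tau|\mathcal F_\tau]$ is bounded by a constant not depending on the stopping time $\tau$. The next lemma is a form of the classical energy estimate for bounded supermartingales.

LEMMA 4. *If $(Y,\psi,L)$ solves (2.1) and $|Y|\le b$, then for every stopping time $\tau\le T$,*

$$E_{Q^E}\Big[\int_\tau^Td\langle G(\psi)\rangle+(1+\alpha)\int_\tau^Td\langle L\rangle\,\Big|\,\mathcal F_\tau\Big]\le4b(1+b).\tag{2.2}$$

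PROOF. The process $K:=1+b-Y$ takes values in $[1,1+2b]$, and Itô's formula gives

$$d(K^2)=-2K\,d\big(G(\psi)+L\big)+d\langle G(\psi)\rangle+(1+\alpha K)\,d\langle L\rangle.$$

Let $(\tau_n)$ be a localizing sequence for the stochastic integral on the right. Integrate from $\tau$ to $\tau\vee\tau_n$ and condition on $\mathcal F_\tau$. Because $K\ge1$ and the increment of $K^2$ is at most $(1+2b)^2-1=4b(1+b)$, we get (2.2) with $\tau\vee\tau_n$ in place of $T$. Monotone convergence completes the proof. □

**3. The backward equation for the indifference value.** We can now prove Theorem 13 of [14], with an explicit bound added.

THEOREM 5. *Let $\mathbb F$ be continuous, $\mathbb P_{e,f}\ne\varnothing$, $B\in L^\infty(\mathcal F_T)$ and $\alpha\in(0,\infty)$. Then $C(B;\alpha)$ has a continuous version, and this is the first component of the unique bounded solution $(Y,\psi,L)$ of (2.1) under $Q^E$ with $Y_T=B$. Both $\int\psi\,dS$ and $L$ belong to $BMO(Q^E)$, and (2.2) holds with $b=\|B\|_\infty$.*

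PROOF. Let $D:=Z^B/Z^0$ be the density process of $Q^B$ with respect to $Q^E$. By (1.6), equation (1.4) has the unique solution

$$C_t(B;\alpha)=\frac1\alpha\log\frac{V_t^B(0)}{V_t^0(0)}=\frac1\alpha\Big(\log D_t+c^0-c^B+G_t(\vartheta^0-\vartheta^B)\Big).\tag{3.1}$$

Denote the continuous process on the right by $Y$. Then $Y_T=B$ by (1.5). By the definition of $V^B$, the ratio in (3.1) lies between $e^{-\alpha\|B\|_\infty}$ and $e^{\alpha\|B\|_\infty}$, so $|Y|\le\|B\|_\infty$.

Since $D$ is a strictly positive continuous $Q^E$-martingale, we can define

$$\psi:=\frac{\vartheta^0-\vartheta^B}{\alpha},\qquad L:=\frac1\alpha\int\frac{dD}{D}.$$

Both $Q^E$ and $Q^B$ are in $\mathbb P_{e,f}$, so $\langle L,S\rangle=0$ by (G). Itô's formula gives

$$\log D=\log D_0+\alpha L-\frac{\alpha^2}2\langle L\rangle,$$

and inserting this into (3.1) shows that $(Y,\psi,L)$ satisfies (2.1). Uniqueness follows from Proposition 3, and the *BMO* assertions from Lemma 4. □

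REMARKS. (1) The proof also shows that $\psi\in\Theta$. By Proposition 2, $\psi$ is the difference between the optimal strategies with and without the claim.

(2) The bound (2.2) does not depend on $\alpha$. It therefore contains the uniform *BMO* estimates which [14] uses for the limits $\alpha\searrow0$ and $\alpha\nearrow\infty$. The constant $4b(1+b)$ replaces the larger $2e^{2b}$ in (3.18) of that paper.

(3) The shortcuts rely on the special form of (2.1). They do not replace the theorems of [14], [15] and [19] on more general quadratic generators, nor the results of [1] and [5] for filtrations with jumps.
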